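# On the Exact Complexity of SPEs in Parity Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the number of players affects the complexity of the constrained existence problem for subgame-perfect equilibria (SPEs) in multiplayer parity games. Brice, Raskin and van den Bogaard proved that problem NP-complete, and solved it in time doubly exponential in $pm$, for $p$ players and $m$ colors. First, we solve it in deterministic time $2^p|G|^{O(1)}$, whatever the number of colors. This bound invokes a recent, not yet refereed, algorithm for contraction maps. From refereed results alone, we obtain the same bound for logarithmically many colors, and $2^p|G|^{O(\log m)}$ in general. Second, the base $2$ is optimal under the Strong Exponential Time Hypothesis, already for coBüchi games. Third, the problem is equivalent to its counterpart for Nash equilibria, under reductions that add only two players. Finally, these results extend to games in which the least recurring color selects one of $d$ payoffs, where the optimal factor is $d^p$.

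## 1 Introduction

In a game between self-interested players, a *Nash equilibrium* (NE) is a choice of strategies from which nobody gains by departing alone. When the game unfolds over time, this is a weak guarantee, because an NE may rest on a punishment that nobody would be willing to carry out. A *subgame-perfect equilibrium* (SPE) excludes such punishments: it must remain an NE after every history.

This paper is about the cost of that stronger guarantee in parity games played on finite graphs. The *SPE constrained existence problem* asks whether some SPE has a payoff vector within given bounds. Brice, Raskin and van den Bogaard [5] proved that it is NP-complete. They also solved it in time $2^{2^{O(pm)}}n^{12}$, for $n$ vertices, $p$ players and $m$ colors. Their hardness proof uses two colors and many players, so it says nothing about few players and many colors. To our knowledge, the problem was not known to be polynomial for every fixed number of players.

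We start from the characterization of SPE outcomes by the least fixed point of the *negotiation function* [4, 5]. To evaluate that function, one must decide whether a player can be punished by opponents who each insist on a certain payoff. The deterministic algorithm of [5] puts the objectives of all the players into the winning condition of one zero-sum game. We keep only the punished player's objective there. The other objectives determine which moves are legal, and legality is a one-player question. There are exponentially many moves, but the game can be solved by testing few of them.

#### Main contributions

We work in *priority games*, where a player's payoff is an arbitrary function of the least color that they see infinitely often. Parity games are the case of two payoffs.

We express the negotiation function through a zero-sum game, the *promise game* (Theorem 2). We deduce that the SPE constrained existence problem can be solved in time $r\cdot|G|^{O(1)}$ and polynomial space, where $r$ is at most the number of payoff vectors that occur in $G$ (Theorem 5). An SPE with polynomial memory can be constructed within the same time (Theorem 6).

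For parity games, this gives the following bounds (Corollary 1). In our two upper bounds, $p$ needs to count only the players whose objective is not a Büchi condition.

| | Running time |
|---|---|
| Algorithm of [5] | $2^{2^{O(pm)}}n^{12}$ |
| This paper, from refereed results only | $2^p\cdot\min\{2^{O(m)},n^{O(\log m)}\}\cdot\lvert G\rvert^{O(1)}$ |
| This paper, using Theorem 4 | $2^p\cdot\lvert G\rvert^{O(1)}$ |
| Impossible under SETH, even for $m=2$ | $(2-\varepsilon)^p\cdot\lvert G\rvert^{O(1)}$ |

Here SETH is the Strong Exponential Time Hypothesis, and the lower bound is Theorem 8. Theorem 4 is the recent polynomial algorithm for contraction maps, which has so far appeared only in preprints. A tool of that strength is unavoidable, because the third line with $p=2$ implies that zero-sum parity games are in P. The polynomial that it brings has a very large degree.

Independently of SETH, we show that the constrained existence problems for SPEs and for NEs reduce to each other with only two additional players (Theorem 7). Finally, the NP-completeness theorem of [5] extends to priority games (Theorem 9).

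#### Related works

Ummels [24] proved that parity games always have SPEs, and the first algorithms for constrained existence used tree automata [24, 14]. The negotiation function comes from [4], and builds on a procedure of Flesch and Predtetchinski [13]. The thesis [3] gives an account of this line of work.

The closest work is [5]. Our promise game is a quotient of its abstract negotiation game. It retains from each proposed play essentially the information that [5] stores in a *deviation graph* in order to verify a guessed strategy. The deterministic algorithm of [5] instead solves a game with a conjunction of $p+1$ parity conditions. A more recent solver [15] would lower its running time to $2^{O(pm\log(pm))}n^{O(1)}$. However, such games are coNP-hard already with two conditions [8].

For NEs, Ummels [25] showed that constrained existence is NP-complete in parity games and polynomial in Büchi games. For *weak* SPEs, which only have to resist finitely many deviations, Brihaye et al. [6] proved fixed-parameter tractability by going through all payoff vectors. Our Lemma 1 combines these two methods with the emptiness test of Emerson and Lei [11]. When payoffs are described by automata, Bruyère et al. [7] show that the SPE problem is ExpTime-complete, even with two players.

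Nested fixed points of black-box functions can be evaluated in quasi-polynomial time [1, 17]. Hausmann and Piterman [16] use a nested fixed point whose steps are emptiness tests to solve obliging games. The polynomial algorithm for contractions is due to Fearnley [12], and rests on a search procedure of OpenAI [23], of which Comin [9] gives a self-contained analysis. Jha and Chalasani [19] observed that it applies to black-box nested fixed points. Our Lemma 3 restates these results for our setting, and we claim no novelty for it.

#### Structure of the paper

Section 2 fixes the definitions. Section 3 recalls the negotiation function and introduces the promise game. Section 4 contains the algorithms, and Section 5 the lower bounds. Three proofs are deferred to the appendices.

## 2 Background

All our games are turn-based, and all strategies are pure. Logarithms are in base $2$.

**Definition 1 (Priority game).** A *priority game* $G$ consists of:

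- a finite set $\Pi$ of players;
- a finite directed graph $(V,E)$ without dead ends;
- a partition $(V_i)_{i\in\Pi}$ of $V$, with possibly empty parts, where player $i$ *controls* $V_i$;
- for each player $i$, a *color function* $\kappa_i:V\to\mathbb N$ and a *reward function* $g_i:\kappa_i(V)\to\mathbb N$.

Infinite paths are *plays*, and finite ones are *histories*. If $\mathsf{Inf}(\rho)$ denotes the set of vertices that the play $\rho$ visits infinitely often, the *payoff* of player $i$ is
$$\mu_i(\rho)=g_i\big(\min\kappa_i(\mathsf{Inf}(\rho))\big).$$

The name comes from the zero-sum literature [21]. Payoffs are *prefix-independent*: removing a prefix of a play does not change them. We write $n=|V|$, $p=|\Pi|$, $m=\max_i|\kappa_i(V)|$ and $D_i=g_i(\kappa_i(V))$, and $|G|$ for the size of the input. Note that $|D_i|\le m\le n$. We assume $m\geq 2$ in complexity bounds.

**Definition 2 (Parity game, liminf game).** A priority game is a *parity game* if every $g_i$ maps even colors to $1$ and odd colors to $0$. A parity objective is *Büchi* if it uses only the colors $0,1$, and *coBüchi* if it uses only $1,2$. A priority game is a *liminf game* if every $g_i$ is the identity.

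Up to shifting colors by one, coBüchi games are the liminf games with colors $0$ and $1$.

**Definition 3 (Strategy, outcome).** A *strategy* $\sigma_i$ from a vertex $v_0$ chooses a successor after each history that starts in $v_0$ and ends in $V_i$. A *profile* $\bar\sigma$ has one strategy per player, and $\bar\sigma_{-i}$ omits that of player $i$. A path is *compatible* with some strategies if it respects their choices. The *outcome* $\langle\bar\sigma\rangle$ is the unique play from $v_0$ compatible with $\bar\sigma$. For a history $hv$, the profile $\bar\sigma_{\restriction hv}$ from $v$ plays after $h'$ as $\bar\sigma$ plays after $hh'$.

**Definition 4 (NE, SPE).** A profile $\bar\sigma$ from $v_0$ is an *NE* if $\mu_i(\langle\bar\sigma_{-i},\sigma'_i\rangle)\le\mu_i(\langle\bar\sigma\rangle)$ for every player $i$ and every strategy $\sigma'_i$. It is an *SPE* if $\bar\sigma_{\restriction hv}$ is an NE for every history $hv$ from $v_0$.

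Vectors and functions are compared coordinate by coordinate.

**Problem 1 (SPE constrained existence problem).** The input is a priority game $G$, a vertex $v_0$ and thresholds $\bar x,\bar y\in\mathbb N^\Pi$. Decide whether some SPE $\bar\sigma$ from $v_0$ satisfies $\bar x\le\mu(\langle\bar\sigma\rangle)\le\bar y$.

The *NE constrained existence problem* is defined likewise.

**Problem 2 (SPE-verification problem).** The input is $G$, $v_0$ and an LTL formula $\varphi$ over the atoms $V$. Decide whether the outcome of some SPE from $v_0$ satisfies $\varphi$.

Our running times depend on the following quantity.

**Definition 5 (Monotone player, parameter $r$).** Player $i$ is *monotone* if $g_i$ is non-increasing. Let $K$ be the set of the other players. We write $r$ for the number of distinct vectors $(\mu_i(\rho))_{i\in K}$, where $\rho$ ranges over the plays of $G$.

**Example 1.** Büchi players are monotone, so a parity game with $k$ other players has $r\le 2^k$. If every player has at most $d$ payoffs, then $r\le d^p$. If the payoff vector depends only on which sink is reached, if any, then $r\le n+1$.

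SETH [18] implies that for no $\varepsilon>0$ can the satisfiability of CNF formulas $\varphi$ with $s$ variables be decided in time $2^{(1-\varepsilon)s}|\varphi|^{O(1)}$. We use only this consequence.

## 3 Negotiation in priority games

### 3.1 Requirements and negotiation

The notions of this subsection are those of [4, 5].

**Definition 6 (Requirement, consistency).** A *requirement* is a function $\lambda:V\to\mathbb N\cup\{+\infty\}$. A play $\rho$ is *$\lambda$-consistent* if $\mu_i(\rho)\ge\lambda(u)$ for every player $i$ and every vertex $u\in V_i$ visited by $\rho$. The constant requirement $0$ is written $\lambda_0$.

**Definition 7 (Rationality).** The strategies $\bar\sigma_{-i}$ are *$\lambda$-rational* if they can be completed into a profile $\bar\sigma$ such that $\langle\bar\sigma_{\restriction hw}\rangle$ is $\lambda$-consistent for every history $hw$ compatible with $\bar\sigma_{-i}$.

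**Definition 8 (Negotiation).** For $v\in V_i$, let
$$\mathsf{nego}(\lambda)(v)=\inf_{\bar\sigma_{-i}}\ \sup_{\sigma_i}\ \mu_i(\langle\bar\sigma_{-i},\sigma_i\rangle),$$
where $\bar\sigma_{-i}$ ranges over the $\lambda$-rational strategies from $v$, and $\inf\emptyset=+\infty$.

This value lies in $D_i\cup\{+\infty\}$, and the function $\mathsf{nego}$ is order-preserving. Its iterates on $\lambda_0$ therefore increase, and reach its least fixed point $\lambda^*$ after at most $n(n+1)$ steps.

**Theorem 1 ([4]; see also [5, Theorem 1]).** *In a priority game, a play is an NE outcome if and only if it is $\mathsf{nego}(\lambda_0)$-consistent. It is an SPE outcome if and only if it is $\lambda^*$-consistent.*

In [4], this is proved for every prefix-independent game in which the infimum above is attained whenever it ranges over a non-empty set. That condition holds here because the sets $D_i$ are finite.

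### 3.2 The promise game

Fix a requirement $\lambda$, a player $i$ and a value $t\in D_i$. Let $\Gamma=\kappa_i(V)$, and call a color $c\in\Gamma$ *good* if $g_i(c)\le t$. When player $i$ leaves a play, we record only the vertex reached and the least color seen before it.

**Definition 9 (Promise).** For a play $\rho$, let
$$\mathsf{Dev}_i(\rho)=\big\{\big(\min\{\kappa_i(\rho_0),\dots,\kappa_i(\rho_k)\},\,w\big)\ \big|\ k\in\mathbb N,\ \rho_k\in V_i,\ \rho_kw\in E\big\}.$$
A set $X\subseteq\Gamma\times V$ is a *promise at $u$* if there is a $\lambda$-consistent play $\rho$ from $u$ with $\mu_i(\rho)\le t$ and $\mathsf{Dev}_i(\rho)\subseteq X$. Such a play is a *witness* of $X$.

We deliberately allow $w=\rho_{k+1}$. Note that every superset of a promise at $u$ is a promise at $u$.

**Definition 10 (Promise game).** The *promise game* for $(\lambda,i,t)$ is played in rounds by *Prover* and *Challenger*. In a round that starts at $u\in V$:

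- Prover chooses a promise $X$ at $u$;
- Challenger chooses a pair $(c,w)\in X$;
- the color $c$ is emitted, and the next round starts at $w$.

A player who cannot move loses. Prover wins an infinite play if the least color emitted infinitely often is good.

After renaming colors, this is a finite zero-sum parity game. Hence it is determined, and Prover has one memoryless strategy that wins from her whole winning region [10].

**Theorem 2.** *For $v\in V_i$, we have $\mathsf{nego}(\lambda)(v)\le t$ if and only if Prover wins the promise game for $(\lambda,i,t)$ from $v$.*

*Proof.* Both directions use the following fact. If a play $\pi=h^0h^1\cdots$ of $G$ is cut into non-empty finite segments, and $c_\ell$ is the least color of player $i$ on $h^\ell$, then
$$\min\kappa_i(\mathsf{Inf}(\pi))=\liminf_\ell c_\ell.\tag{1}$$

Suppose that $\mathsf{nego}(\lambda)(v)\le t$. There is then a profile $\bar\sigma$ from $v$, as in Definition 7, such that every play compatible with $\bar\sigma_{-i}$ pays player $i$ at most $t$.

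Prover maintains a history $hu$ compatible with $\bar\sigma_{-i}$, where $u$ is the current vertex. She chooses $\mathsf{Dev}_i(\rho)$ for $\rho=\langle\bar\sigma_{\restriction hu}\rangle$. This is a promise, since $\rho$ is $\lambda$-consistent and $\mu_i(\rho)=\mu_i(h\rho)\le t$. When Challenger answers $(c,w)$, she takes an index $k$ that produces this pair and extends her history to $h\rho_0\cdots\rho_kw$. The new history is compatible with $\bar\sigma_{-i}$, because $\rho_k\in V_i$.

Prover is thus never blocked. If the game lasts forever, her histories converge to a play compatible with $\bar\sigma_{-i}$. That play pays player $i$ at most $t$, so she wins by (1).

Conversely, suppose that $v$ is in Prover's winning region $W$. Let $(X_u)_{u\in W}$ be a memoryless winning strategy, so that $X_u\subseteq\Gamma\times W$, and let $\rho^u$ be a witness of $X_u$. Consider the following rule:

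> (R) All players follow the current play $\rho^u$. If player $i$ leaves it by moving to $w$, the current play becomes $\rho^w$.

Such a move yields a pair $(c,w)\in\mathsf{Dev}_i(\rho^u)\subseteq X_u$, so $\rho^w$ is defined. Start with $\rho^v$, and complete the profile arbitrarily after deviations by other players. As long as only player $i$ has deviated, the remaining outcome is a suffix of some $\rho^u$. The other players' strategies are therefore $\lambda$-rational.

If player $i$ deviates finitely often, the resulting play ends with some $\rho^u$, and pays them at most $t$. Otherwise, the deviations cut it into segments that describe an infinite play of the promise game, compatible with $(X_u)_u$. By (1), the payoff is again at most $t$. ∎

**Example 2.** Consider a parity game with edges $ab$, $ae$, $eb$, $ba$, $bf$ and $ff$. Player $i$ controls only $b$, and has color $2$ on $a$ and $b$, color $1$ on $e$, and color $3$ on $f$. Take $\lambda=\lambda_0$ and $t=0$, so that the good colors are the odd ones.

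The plays $abf^\omega$ and $aebf^\omega$ witness the promises $\{(2,a),(2,f)\}$ and $\{(1,a),(1,f)\}$ at $a$. If Prover always makes the first one, Challenger wins by answering $(2,a)$ forever. If she always makes the second one, and the empty promise at $f$, she wins.

## 4 Algorithms

The promise game is too large to be constructed. We access it only through *promise tests*, which ask whether a given set is a promise at a given vertex. We first bound the cost of one test, and then the number of tests.

### 4.1 Finding consistent plays

**Problem 3 (Consistent play problem).** The input is a priority game $G$, a vertex $v_0$, a requirement $\lambda$ and thresholds $\bar x,\bar y$. Decide whether some $\lambda$-consistent play $\rho$ from $v_0$ satisfies $\bar x\le\mu(\rho)\le\bar y$.

Once the payoffs of the non-monotone players are fixed, enlarging $\mathsf{Inf}(\rho)$ cannot lower any payoff. It then suffices to examine maximal candidates for $\mathsf{Inf}(\rho)$, which gives the following bound.

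**Lemma 1 (App. A).** *The consistent play problem can be solved in time $r\cdot|G|^{O(1)}$ and polynomial space. On positive instances, the algorithm returns a solution that is a lasso, i.e. an ultimately periodic play, of size $O(n^2)$.*

**Lemma 2.** *A promise test reduces in polynomial time to the consistent play problem in a game with at most $nm$ vertices, the same players, the same set $K$ and the same parameter $r$.*

*Proof.* To test $X$ at $v$, we track the least color seen so far by player $i$. The new game has vertex set $V\times\Gamma$, and an edge from $(u,c)$ to $(w,\min\{c,\kappa_i(w)\})$ for each $uw\in E$. The vertex $(u,c)$ has the owner and the colors of $u$, and rewards are unchanged. Plays lift and project between the two games without changing their payoffs, so $K$ and $r$ are preserved.

Set $\lambda'(u,c)=+\infty$ if $u\in V_i$ has a successor $w$ with $(c,w)\notin X$, and $\lambda'(u,c)=\lambda(u)$ otherwise. Every play $\rho$ from $v$ has a unique lift from $(v,\kappa_i(v))$. That lift is $\lambda'$-consistent exactly when $\rho$ is $\lambda$-consistent and $\mathsf{Dev}_i(\rho)\subseteq X$. It remains to set $y_i=t$ and to make all other thresholds vacuous. ∎

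### 4.2 Solving the promise game with few tests

We use two results from the literature.

**Theorem 3 ([1, 17]).** *Let $|V|=n\geq 2$, and let $f:(2^V)^m\to2^V$ be order-preserving and given by an oracle. Consider a nested fixed point*
$$\theta_0Z_0.\cdots\theta_{m-1}Z_{m-1}.\ f(Z_0,\dots,Z_{m-1}),$$
*where each $\theta_c$ is a least or a greatest fixed point operator. It can be evaluated deterministically with $n^{O(\log(2+m/\log n))}$ oracle calls and other operations.*

**Theorem 4 (Fearnley [12], building on [23]; see also [9, Sections 1, 3.4 and 4]).** *Let $\delta,e\in(0,1)$ be rationals. Let $F:[-1,1]^n\to[-1,1]^n$ be given by an oracle and satisfy $\|F(x)-F(y)\|_\infty\le(1-\delta)\|x-y\|_\infty$ for all $x,y$. A deterministic algorithm finds a point within distance $e$ of the fixed point of $F$. The number of oracle calls, their bit length and the number of other operations are polynomial in $n$ and in the bit lengths of $\delta$ and $e$.*

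Theorem 4 is the only unrefereed result that we use, and we indicate every statement that depends on it.

**Lemma 3 (App. B).** *Prover's winning region in a promise game, and a memoryless strategy that wins from all of it, can be computed deterministically with a number of promise tests and other operations bounded by:*

*(a) $n^{O(\log(2+m/\log n))}$;*

*(b) $n^{O(1)}$, using Theorem 4.*

### 4.3 Upper bounds

We can now prove our main result.

**Theorem 5.** *In a priority game, one can compute $\lambda^*$ and solve the SPE constrained existence problem deterministically:*

*(a) in time $r\cdot n^{O(\log(2+m/\log n))}\cdot|G|^{O(1)}$;*

*(b) in time $r\cdot|G|^{O(1)}$ and polynomial space, using Theorem 4.*

*Proof.* Let $\lambda$ be a requirement and let $v\in V_i$. By Theorem 2, the value $\mathsf{nego}(\lambda)(v)$ is the least $t\in D_i$ such that Prover wins the promise game for $(\lambda,i,t)$ from $v$. It is $+\infty$ if there is no such $t$. Thus $\mathsf{nego}(\lambda)$ is obtained by solving at most $pm$ promise games, and $\lambda^*$ by solving $O(pmn^2)$ of them. By Theorem 1, one instance of the consistent play problem, with the requirement $\lambda^*$, then gives the answer.

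We solve each promise game by Lemma 3. By Lemmas 1 and 2, each promise test takes time $r\cdot|G|^{O(1)}$ and polynomial space, and so does the final instance. In case (b), everything else takes polynomial time. ∎

The witnesses found along the way can be assembled into an equilibrium.

**Theorem 6 (App. C).** *On a positive instance, within either time bound of Theorem 5, one can construct a finite-state machine with $n^{O(1)}$ states that implements an SPE meeting the thresholds.*

### 4.4 Fixed-parameter tractability

**Corollary 1.** *Consider parity games in which at most $k$ players have an objective that is not Büchi.*

*(a) The SPE constrained existence problem can be solved in time $2^k\cdot\min\{2^{O(m)},n^{O(\log m)}\}\cdot|G|^{O(1)}$.*

*(b) Using Theorem 4, it can be solved in time $2^k|G|^{O(1)}$, and the SPE-verification problem in time $2^{k+O(|\varphi|)}|G|^{O(1)}$.*

*Proof.* We have $r\le2^k$. The bounds for constrained existence follow from Theorem 5 and from the inequality $\log(2+z)\le1+z$ for $z\ge0$.

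For verification, compute $\lambda^*$. Translate $\varphi$ into a complete nondeterministic Büchi automaton with one initial state and $2^{O(|\varphi|)}$ states [26]. Take its product with $G$, in which owners, colors and $\lambda^*$ are inherited from $G$. Add a Büchi player who controls no vertex, and who wins when the run is accepting. This does not increase $r$. By Theorem 1, it remains to look for a consistent play won by the new player, which Lemma 1 does. ∎

By part (b), SPE constrained existence in parity games is fixed-parameter tractable in the number of players alone, and polynomial when $p=O(\log|G|)$.

**Remark.** Take two players with complementary parity objectives. An SPE exists [24], and its outcome is won by the player who has a winning strategy. Hence any fixed-parameter algorithm in $p$ alone solves zero-sum parity games in polynomial time.

## 5 Matching lower bounds

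We first show that the consistent play problem, the only exponential step in Theorem 5(b), cannot be avoided.

**Lemma 4.** *The consistent play problem reduces in polynomial time to the SPE constrained existence problem, and to the NE constrained existence problem. The reduction adds two monotone players, and does not change the sets of colors or the rewards of the others.*

*Proof.* Let $(G,v_0,\lambda,\bar x,\bar y)$ be an instance. For $u\in V_j$, let $a_u$ be the least element of $D_j$ that is at least $\lambda(u)$, if there is one.

We add two players. *Solver* has a constant payoff, and controls all the new vertices. *Observer* controls nothing, and gets $1$ if the play avoids the new sinks and $0$ otherwise. Since sinks are absorbing, this objective can be written as a Büchi condition, and also as a coBüchi condition. The new graph is as follows.

- There is a sink $\bot$, in which each original player $j$ gets $\min D_j$.
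- Each $u\in V$ has a copy $u'$ with the same colors. It has an edge to $\bot$, and an edge to each $w$ such that $uw\in E$.
- Each $u\in V$ keeps its owner. If $a_u$ exists, its successors are $u'$ and a sink $\bot_u$, in which that owner gets $a_u$. Otherwise, its only successor is $\bot$.

All sinks can be colored with existing colors. We keep the thresholds, and demand that Observer get $1$. The plays from $v_0$ that avoid the new sinks correspond to the plays of $G$ along which every $a_u$ exists, with the same payoffs for the original players.

Suppose that an NE meets the thresholds, and let $\rho$ be the corresponding play of $G$. If $\rho$ visits $u\in V_j$, then player $j$ could move to $\bot_u$. Hence $\mu_j(\rho)\ge a_u\ge\lambda(u)$, and $\rho$ is a solution.

Conversely, let $\rho$ be a solution. Then $a_u$ exists and $a_u\le\mu_j(\rho)$ for every $u\in V_j$ on $\rho$. Let everybody follow $\rho_0\rho'_0\rho_1\rho'_1\cdots$. After any deviation, Solver moves to $\bot$ from every copy, and the owner of each $u$ moves to $\bot_u$ if it exists.

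Solver never gains by deviating. Along the intended play, an original player $j$ can only deviate to some $\bot_u$, and gets $a_u\le\mu_j(\rho)$. Outside it, deviating at $u\in V_j$ leads to $\bot$, and yields $\min D_j\le a_u$. The profile is therefore an SPE, and in particular an NE. ∎

**Theorem 7 (using Theorem 4).** *The SPE constrained existence problem, the NE constrained existence problem and the consistent play problem are equivalent under polynomial-time Turing reductions that add at most two players, both monotone.*

*Proof.* The proof of Theorem 5(b) reduces the first problem to the third without changing the players. Stopping the iteration at $\mathsf{nego}(\lambda_0)$ does the same for the second problem, by Theorem 1. Lemma 4 reduces the third problem to the other two. ∎

We now encode satisfiability. The cycle of clauses below goes back to Ummels [14, 25]. The version in [5] has two players per variable, so it only excludes bases below $\sqrt2$. In ours, a single vertex bounds a player's payoff from above by its color, and from below by its requirement. Grouping variables into blocks is a standard device [22].

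**Definition 11 ($H_\varphi$).** Fix integers $d\ge2$ and $b\ge1$, and let $q=\lceil b/\log d\rceil$. Let $\varphi=\bigwedge_{\ell\in\mathbb Z/L\mathbb Z}C_\ell$ be a CNF formula with $s$ variables and no empty clause. Split the variables into $\lceil s/b\rceil$ blocks of size at most $b$. Since $d^q\ge2^b$, we can give the valuations $\alpha$ of each block distinct codes $(\alpha_1,\dots,\alpha_q)\in\{0,\dots,d-1\}^q$. The liminf game $H_\varphi$ and the requirement $\lambda_\varphi$ are as follows.

- The players are the pairs $(B,j)$, where $B$ is a block and $1\le j\le q$.
- Each clause is a vertex, with an arbitrary owner and requirement $0$.
- Whenever a valuation $\alpha$ of a block $B$ makes a literal of $C_\ell$ true, there is a path
$$C_\ell\to(\ell,B,\alpha,1)\to\dots\to(\ell,B,\alpha,q)\to C_{\ell+1}.$$
- The vertex $(\ell,B,\alpha,j)$ is controlled by $(B,j)$. Its requirement and its color for that player are both $\alpha_j$.
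- All other colors are $d-1$.

**Example 3.** With $d=2$ and $b=1$, the game $H_\varphi$ is a coBüchi game with one player per variable.

**Lemma 5.** *The formula $\varphi$ is satisfiable if and only if $H_\varphi$ has a $\lambda_\varphi$-consistent play from $C_0$.*

*Proof.* Given a satisfying valuation, choose for each clause a block that contains the variable of a true literal. Always follow the path labeled by the restriction of the valuation to that block. If $\alpha$ is the restriction to $B$, then player $(B,j)$ sees only the colors $\alpha_j$ and $d-1$, and so gets at least $\alpha_j$. The play is therefore $\lambda_\varphi$-consistent.

Conversely, let $\rho$ be $\lambda_\varphi$-consistent. If $(\ell,B,\alpha,j)\in\mathsf{Inf}(\rho)$, then the payoff of $(B,j)$ is at most $\alpha_j$ because of the color, and at least $\alpha_j$ because of the requirement. Thus all the paths of block $B$ that are taken infinitely often carry the same code, and hence the same valuation. Combine these valuations, choosing arbitrarily on the remaining blocks. Every clause is left infinitely often through one of its paths, so it is satisfied. ∎

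**Theorem 8.** *Assume SETH, and let $d\ge2$ and $0<\varepsilon<1$. No algorithm solves the SPE constrained existence problem in time $(d-\varepsilon)^p|G|^{O(1)}$ on liminf games with payoffs in $\{0,\dots,d-1\}$. In particular, none solves it in time $(2-\varepsilon)^p|G|^{O(1)}$ on coBüchi games.*

*Proof.* Write $d-\varepsilon=d^{1-\gamma}$ with $0<\gamma<1$. Fix $b$ large enough that
$$\beta=(1-\gamma)\Big(1+\frac{\log d}{b}\Big)<1.$$
Lemmas 5 and 4 turn a formula with $s$ variables into an equivalent instance of polynomial size, with $p=q\lceil s/b\rceil+2$ players. If we give Solver the payoff $0$ and write Observer's objective in coBüchi form, this is a liminf game with payoffs in $\{0,\dots,d-1\}$. Since $q\log d\le b+\log d$, we have
$$(d-\varepsilon)^p=2^{(1-\gamma)p\log d}=O(2^{\beta s}).$$
The supposed algorithm would therefore contradict SETH. ∎

Since $r\le d^p$, the factor $r$ in Theorem 5(b) cannot be replaced by $r^{1-\varepsilon}$ under SETH either. Finally, the guess-and-check argument of [5] carries over to the promise game.

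**Theorem 9.** *The SPE constrained existence problem in priority games is NP-complete.*

*Proof.* Hardness follows from Lemmas 4 and 5. For membership, note that the consistent play problem and promise tests have polynomial certificates, namely the lassos of Lemma 1.

Guess a requirement $\lambda$ with $\lambda(V_i)\subseteq D_i\cup\{+\infty\}$ for all $i$, and a $\lambda$-consistent lasso from $v_0$ that meets the thresholds. For each $v\in V_i$ with $\lambda(v)$ finite, guess a set $W\ni v$. For each $u\in W$, guess a promise $X_u\subseteq\kappa_i(V)\times W$ at $u$ for $(\lambda,i,\lambda(v))$, with its certificate.

This strategy wins from all of $W$ exactly when every cycle has a good least color in the graph that has an edge from $u$ to $w$ of color $c$ for each $(c,w)\in X_u$. That can be checked in polynomial time.

If all checks succeed, then $\mathsf{nego}(\lambda)\le\lambda$ by Theorem 2. Hence $\lambda^*\le\lambda$, and the lasso is an SPE outcome. Conversely, on a positive instance, suitable guesses exist with $\lambda=\lambda^*$. ∎

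## References

1. A. Arnold, D. Niwiński, P. Parys. A quasi-polynomial black-box algorithm for fixed point evaluation. CSL 2021.
2. P. Baldan, B. König, C. Mika-Michalski, T. Padoan. Fixpoint games on continuous lattices. POPL 2019.
3. L. Brice. Equilibria in multiplayer graph games: an algorithmic study. arXiv:2605.19954, 2026.
4. L. Brice, J.-F. Raskin, M. van den Bogaard. Subgame-perfect equilibria in mean-payoff games. CONCUR 2021. Journal version in *Logical Methods in Computer Science*, 2023.
5. L. Brice, J.-F. Raskin, M. van den Bogaard. On the complexity of SPEs in parity games. CSL 2022. arXiv:2107.07458.
6. T. Brihaye, V. Bruyère, A. Goeminne, J.-F. Raskin. Constrained existence problem for weak subgame perfect equilibria with ω-regular Boolean objectives. GandALF 2018. arXiv:1806.05544.
7. V. Bruyère, C. Grandmont, N. Meunier, J.-F. Raskin. Subgame perfection in graph games with ω-recognizable preference relations. arXiv:2609.22906, 2026.
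8. K. Chatterjee, T. A. Henzinger, N. Piterman. Generalized parity games. FoSSaCS 2007.
9. C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
10. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
11. E. A. Emerson, C.-L. Lei. Modalities for model checking: branching time logic strikes back. *Science of Computer Programming*, 1987.
12. J. Fearnley. Preprint on fixed points of $\ell_\infty$-contractions, 2026, Theorem 3.9 and Section 4. Cited after [9], where it is reference 5.
13. J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. *Mathematics of Operations Research*, 2017.
14. E. Grädel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In *New Perspectives on Games and Interaction*, 2008.
15. D. Hausmann, M. Lehaut, N. Piterman. Symbolic solution of Emerson-Lei games for reactive synthesis. FoSSaCS 2024.
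16. D. Hausmann, N. Piterman. Faster and smaller solutions of obliging games. CONCUR 2024.
17. D. Hausmann, L. Schröder. Quasipolynomial computation of nested fixpoints. TACAS 2021.
18. R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *Journal of Computer and System Sciences*, 2001.
19. S. Jha, P. Chalasani. Polynomially many queries suffice for black-box nested fixpoint evaluation. arXiv:2612.42286, 2026.
20. M. Jurdziński. Deciding the winner in parity games is in UP ∩ co-UP. *Information Processing Letters*, 1998.
21. B. Karelovic, W. Zielonka. Nearest fixed points and concurrent priority games. FCT 2015.
22. D. Lokshtanov, D. Marx, S. Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. SODA 2011.
23. OpenAI. Preprint on strongly polynomial linear programming, 2026, Section 6. Cited after [9], where it is reference 12.
24. M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. FSTTCS 2006.
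25. M. Ummels. The complexity of Nash equilibria in infinite multiplayer games. FoSSaCS 2008.
26. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. *Information and Computation*, 1994.

## A Proof of Lemma 1

**Lemma 1.** *The consistent play problem can be solved in time $r\cdot|G|^{O(1)}$ and polynomial space. On positive instances, the algorithm returns a solution that is a lasso of size $O(n^2)$.*

*Proof.* A *loop* is the vertex set of a closed walk of positive length. The loops are exactly the sets $\mathsf{Inf}(\rho)$. For a loop $S$, write $\mu_j(S)=g_j(\min\kappa_j(S))$.

**A pruning procedure.** Let $\lambda'$ be a requirement, and let $A_j\subseteq D_j$ for each player $j$. Call a loop $S$ *valid* if, for every $j$, we have $\mu_j(S)\in A_j$ and $\lambda'(u)\le\mu_j(S)$ for all $u\in S\cap V_j$. We consider two situations:

- (i) $\lambda'=\lambda_0$;
- (ii) $|A_j|\le1$ for all $j\in K$.

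In situation (ii), any two loops $S\subseteq T$ whose payoff vectors lie in $\prod_jA_j$ satisfy
$$\mu(S)\le\mu(T).\tag{2}$$
Indeed, the coordinates in $K$ are equal. For $j\notin K$, we have $\min\kappa_j(T)\le\min\kappa_j(S)$, and $g_j$ is non-increasing.

Start with $Z=V$. The maximal loops included in $Z$ are the strongly connected components of the induced graph that contain an edge. While one of them, say $T$, is not valid, do the following.

1. If $\mu_j(T)\notin A_j$ for some $j$, delete from $Z$ a vertex of $T$ whose color for $j$ is minimal in $T$.
2. Otherwise, there are $j$ and $u\in T\cap V_j$ with $\lambda'(u)>\mu_j(T)$. Delete $u$ from $Z$.

Every valid loop $S$ remains included in $Z$. To see this, suppose that $S\subseteq Z$ contains the deleted vertex. Then $S\subseteq T$. In the first case, we get $\mu_j(S)=\mu_j(T)\notin A_j$. The second case can only occur in situation (ii), where (2) gives $\mu_j(S)\le\mu_j(T)<\lambda'(u)$. Both conclusions contradict the validity of $S$.

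After at most $n$ deletions, we output the maximal loops included in $Z$. They are valid, and every valid loop is included in one of them.

**Listing the $r$ vectors.** Situation (i) lets us decide in polynomial time whether prescribed payoffs for some of the players are realized by a play. Assign payoffs to the players of $K$ one at a time, depth first, and abandon every unrealizable assignment. Each surviving assignment extends to one of the $r$ vectors. At most $1+pr$ assignments therefore survive, and each has at most $n$ extensions to test. This lists the $r$ vectors in time $r\cdot|G|^{O(1)}$ and polynomial space.

**Treating one vector.** For each listed vector $\bar z$, run the procedure with $\lambda'=\lambda$ and
$$A_j=\{z_j\}\cap[x_j,y_j]\ \text{ for } j\in K,\qquad A_j=D_j\cap[x_j,y_j]\ \text{ for } j\notin K.$$
Accept if, for some output loop $T$, there is a path from $v_0$ to $T$ within the set
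$$\bigcup_j\{u\in V_j\mid\lambda(u)\le\mu_j(T)\}.$$

If we accept, take a shortest such path, and then repeat a closed walk of length at most $n^2$ whose vertex set is $T$. This lasso has payoff $\mu(T)$, is $\lambda$-consistent, and meets the thresholds.

Conversely, let $\rho$ be a solution, and let $\bar z=(\mu_j(\rho))_{j\in K}$. For this vector, the loop $\mathsf{Inf}(\rho)$ is valid, so it is included in an output loop $T$. By (2), we have $\mu(\rho)\le\mu(T)$. A prefix of $\rho$ is then a path of the required kind. ∎

## B Proof of Lemma 3

**Lemma 3.** *Prover's winning region in a promise game, and a memoryless strategy that wins from all of it, can be computed deterministically with a number of promise tests and other operations bounded by (a) $n^{O(\log(2+m/\log n))}$; (b) $n^{O(1)}$, using Theorem 4.*

*Proof.* Rename the colors, keeping their order, so that $\Gamma=\{0,\dots,m-1\}$; this can only decrease $m$. Let $\mathcal F_u$ be the family of promises at $u$. We use only that each $\mathcal F_u$ is closed under supersets.

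**The winning region, bound (a).** Define
$$f(Z_0,\dots,Z_{m-1})=\Big\{u\ \Big|\ \bigcup_c\{c\}\times Z_c\in\mathcal F_u\Big\}.$$
This function is order-preserving, and one evaluation takes $n$ tests. Let $\theta_c$ be a greatest fixed point if $c$ is good, and a least one otherwise. The promise game is precisely the *fixpoint game* of the expression in Theorem 3, so Prover's winning region is the value of that expression [2]. Theorem 3 gives the bound.

**The winning region, bound (b).** We use the classical encoding of colors by discounted rewards [20], and evaluate it through level sets as in [19]. Let $\eta=(n+1)^{-m}$ and $\delta=\eta/(2n^2)$. Let $a_c=(n+1)^{-c}$ if $c$ is good, and $a_c=-(n+1)^{-c}$ otherwise.

Consider a sequence of at most $n$ colors with minimum $c$. The sum of the corresponding numbers has the sign of $a_c$, and its absolute value is at least
$$(n+1)^{-c}-(n-1)(n+1)^{-c-1}\ge2\eta.\tag{3}$$

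For $x\in[-1,1]^V$, define
$$s_x(c,w)=\delta a_c+(1-\delta)x_w,\qquad F_u(x)=\max_{X\in\mathcal F_u}\ \min_{(c,w)\in X}s_x(c,w),$$
with $\max\emptyset=-1$ and $\min\emptyset=1$. Then $F$ is a $(1-\delta)$-contraction of $[-1,1]^V$, and $|s_x(c,w)-x_w|\le2\delta$.

The value $F_u(x)$ is the largest $\tau$, among $1$ and the numbers $s_x(c,w)$, such that $\{(c,w)\mid s_x(c,w)\ge\tau\}\in\mathcal F_u$. It is $-1$ if there is none. Hence $F$ can be evaluated exactly with $n(nm+1)$ tests.

Let $x$ now be the fixed point of $F$. We claim that $x_v\ge\eta/n$ if Prover wins from $v$, and $x_v\le-\eta/n$ otherwise.

*Suppose that Prover wins from $v$*, with the memoryless strategy $(X_u)_u$. Let Challenger answer at each $u$ with a fixed pair $(c,w)\in X_u$ that minimizes $s_x$. Every move from $u$ to $w$ then satisfies
$$x_u\ge s_x(c,w)\ge x_w-2\delta.$$
The play either stops at a vertex $u$ with $X_u=\emptyset$, where $x_u=1$, or enters a simple cycle whose least color is good. In the second case, sum the inequalities $x_u\ge s_x(c,w)$ around the cycle. By (3), this gives $\sum x_u\ge\sum a_c\ge2\eta$. In both cases, a vertex $u$ with $x_u\ge2\eta/n$ is reached within $n$ moves. Hence $x_v\ge2\eta/n-2n\delta=\eta/n$.

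*Suppose that Prover loses from $v$.* At each $u$ with $\mathcal F_u\ne\emptyset$, choose a set $X_u$ that attains the maximum in $F_u(x)$. Every $(c,w)\in X_u$ then satisfies
$$x_u\le s_x(c,w)\le x_w+2\delta.$$
This strategy is not winning from $v$. So Challenger can reach either a vertex $u$ with $\mathcal F_u=\emptyset$, where $x_u=-1$, or a cycle whose least color is not good. That cycle can be taken simple: keep an edge of least color, and close it by a shortest path inside the cycle. Summing as above, we find a vertex $u$ with $x_u\le-2\eta/n$ that is reachable within $n$ moves. Hence $x_v\le-\eta/n$.

Theorem 4 with $e=\eta/(2n)$ therefore determines the winning region. The numbers $\delta$ and $e$ have $O(m\log n)$ bits, which gives the bound.

**The strategy.** Let $W$ be the winning region. Given sets $Y_u\subseteq\Gamma\times V$, consider the restricted game in which Prover may choose $X$ at $u$ when $X\cap Y_u\in\mathcal F_u$. These families are closed under supersets, so the algorithms above apply. In that game, Prover loses nothing by choosing only subsets of $Y_u$, and her winning region is included in $W$.

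Start with $Y_u=\Gamma\times V$ for all $u$. For each triple $(u,c,w)$ in turn, delete $(c,w)$ from $Y_u$ if the winning region is still $W$ afterwards.

In the final game, Prover has a memoryless strategy $(X_u)_{u\in W}$ that wins from $W$, with $X_u\subseteq Y_u$ and $X_u\in\mathcal F_u$. Any pair in $Y_u\setminus X_u$ would have been deleted, because that strategy was available when the deletion was tried. Hence $Y_u=X_u$ for all $u\in W$. We have computed a winning strategy with $n^2m$ further computations of winning regions. ∎

## C Proof of Theorem 6

**Theorem 6.** *On a positive instance, within either time bound of Theorem 5, one can construct a finite-state machine with $n^{O(1)}$ states that implements an SPE meeting the thresholds.*

*Proof.* We follow the punishment scheme of [13, 4]. Compute $\lambda^*$, and a $\lambda^*$-consistent lasso $\rho$ from $v_0$ that meets the thresholds.

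A *label* is a pair $(j,t)$ such that $t=\lambda^*(u)<+\infty$ for some $u\in V_j$. There are at most $n$ labels. For each of them, Lemma 3 gives Prover's winning region $W_{j,t}$ in the promise game for $(\lambda^*,j,t)$, and a memoryless winning strategy. For each $w\in W_{j,t}$, Lemmas 1 and 2 give a lasso $\rho^{j,t,w}$ of polynomial size that witnesses her promise at $w$.

The machine stores a current lasso, its label, and a position in it. It starts with $\rho$, which has no label, and it always prescribes following the current lasso. Suppose that player $j$ leaves that lasso at $u\in V_j$, by moving to $w$. The lasso is $\lambda^*$-consistent, so $\lambda^*(u)$ is finite. There are two cases.

- If the current label is $(j,t)$ with $t\le\lambda^*(u)$, the machine switches to $\rho^{j,t,w}$. This lasso exists, as in rule (R) of the proof of Theorem 2.
- Otherwise, it switches to $\rho^{j,t,w}$ with $t=\lambda^*(u)$. This lasso exists as well. Indeed, $\mathsf{nego}(\lambda^*)(u)=t$ gives $u\in W_{j,t}$, and every promise at $u$ contains $(\kappa_j(u),w)$.

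The machine has polynomially many states. To see that it implements an SPE, consider any history, and let player $j$ alone deviate afterwards, for the first time at the vertex $u$. Without deviating, player $j$ would get the payoff of the current lasso, which is at least $\lambda^*(u)$.

After the deviation, every label has the form $(j,t)$ with $t\le\lambda^*(u)$, and $t$ never increases. So the label is eventually constant, equal to some $(j,t)$. From then on, the play is generated by rule (R) for $(\lambda^*,j,t)$. By the proof of Theorem 2, it pays player $j$ at most $t\le\lambda^*(u)$. The deviation is therefore not profitable. ∎
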